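\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\large A pure braid proof of the classification of\\
$n$-component Brunnian links up to $C_n$-move}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Miyazawa and Yasuhara that
$C_n$-equivalence and link-homotopy coincide for $n$-component Brunnian
links. Band sums are replaced by insertions of pure braids. The degree
$n$ then comes from the pigeonhole principle: among $n$ strands, either
some component is absent or no component occurs twice.
\end{abstract}

\section{Introduction}

A {\em $C_k$-move}, in the sense of Habiro \cite{H}, exchanges two
trivial tangles of $k+1$ strands in a ball. A $C_1$-move is a crossing
change. A $C_{k+1}$-move arises from a $C_k$-move when one strand is
replaced, in both tangles, by two hooked arcs in its tubular
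neighborhood; see \cite[Section 1]{MY} for pictures and the framing
convention. By construction, the two tangles become isotopic relative to
the boundary when any one strand is deleted from both. Links are ordered
and oriented, lie in $S^3$, and are taken up to ambient isotopy. Links
related by a sequence of $C_k$-moves are {\em $C_k$-equivalent}.

A {\em Brunnian} link is one that becomes trivial whenever a component
is removed. Such links have the following description by braids.

\medskip
{\bf Proposition 1.1.} {\em A link is Brunnian if and only if it is
obtained from a trivial link by inserting a pure braid which becomes
trivial whenever the strands belonging to one component are deleted.}

\medskip
{\bf Remark.} Miyazawa and Yasuhara \cite[Proposition 1.1]{MY} and Habiro
\cite{Hb} characterized $n$-component Brunnian links by $C_{n-1}$-moves
that involve every component. We neither use nor reprove that
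characterization, but the idea of splitting off one component at a time
is theirs.

\medskip
Milnor's {\em link-homotopy} \cite{Mil} is the equivalence relation
generated by crossing changes of a component with itself. Our purpose is
a simple proof of the following.

\medskip
{\bf Theorem 1.2.} (Miyazawa--Yasuhara \cite{MY}) {\em For $n$-component
Brunnian links, $C_n$-equivalence coincides with link-homotopy.}

\medskip
{\bf Remarks.} (1) The proof in \cite{MY} refines the band calculus of
\cite{TY} so as to record the components met by each chord. It derives
the characterization just mentioned, and then follows the degrees and
indices of three families of chords through $n$ steps. A second proof, by
Habiro and Meilhan \cite{HM}, uses the same characterization, a similarly
refined clasper calculus, the IHX relation and Milnor invariants. The
proof below needs none of these refinements, relations or invariants. It
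applies one lemma twice (Lemma 3.1), and degrees are read off only at the
end.

(2) The one theorem on $C_k$-moves that we quote is Habiro's: a pure braid
in the $k$th lower central subgroup can be undone by $C_k$-moves. It is
proved with claspers, but involves neither Brunnian links nor
link-homotopy. Insertion of such braids is in fact a standard alternative
definition of $C_k$-equivalence; see \cite[Section 5.3]{H} and
\cite[Section 1]{MSY}.

(3) The study of links modulo subgroups of pure braid groups is due to
Stanford \cite{S1}. The wavy links of Section 2 were suggested by plats
and by the short-circuit closure of Mostovoy and Stanford \cite{MS}.

\section{Braid description of a link}

A {\em disk for} a link $L=K_1\cup\cdots\cup K_n$ is an oriented embedded
disk $D$ that meets $L$ transversely in interior points, called
{\em punctures}. Each puncture has a sign, and a puncture on $K_i$ has
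{\em color} $i$. Let $P(D)$ be the pure braid group of $D$ based at the
punctures. It is also the group of isotopy classes of homeomorphisms of
$D$ that fix the boundary and each puncture \cite{B}.

Thicken $D$ slightly on its negative side to a cylinder that meets $L$ in
vertical strands. Replacing these strands by $x\in P(D)$ gives a link
$L^x$. Then $D$ is a disk for $L^x$ as well, and
\[
(L^x)^y=L^{xy}.
\]
Since $x$ is pure, the punctures keep their colors, their signs and their
cyclic order along each component.

We change disks in two ways. First, we may {\em enlarge} $D$ to a disk
$D'\supset D$ for $L$. Adding vertical strands embeds $P(D)$ in $P(D')$
and changes none of the links $L^x$, so we keep all the notation. An
enlargement made for some $L^x$ also serves for $L=(L^x)^{x^{-1}}$.
Second, choose a {\em star} in $D$, that is, a tree whose edges join one
unpunctured point to the punctures. An ambient isotopy preserving $L$
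{\em shrinks} $D$ to an arbitrarily thin neighborhood of the star.

For a set $S$ of punctures, let $x_S$ be the subbraid of $x$ formed by the
strands at $S$. We call $x$
\begin{itemize}
\item {\em color-Brunnian} if $x_S$ is trivial whenever some color is
absent from $S$;
\item {\em rainbow-trivial} if $x_S$ is trivial whenever no color occurs
twice in $S$.
\end{itemize}
As $x\mapsto x_S$ is a homomorphism, each condition defines a normal
subgroup of $P(D)$. Both conditions persist when $D$ is enlarged.

\medskip
{\bf Lemma 2.1.} {\em If $L'$ is obtained from $L$ by crossing changes,
then any disk $D$ for $L$ can be enlarged so that $L'=L^x$ for some
$x\in P(D)$. If $L'$ is link-homotopic to $L$, then $x$ can be chosen
rainbow-trivial.}

\medskip
{\bf Proof.} By induction it suffices to treat one crossing change. This
is the insertion of a full twist at a small disk $D_0$ with two
punctures. Stars of $D$ and $D_0$ are disjoint in general position, so
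after shrinking we may assume that the disks are disjoint. Join them by a
band that misses $L$ and respects their orientations. The twist becomes
trivial when either of its two strands is deleted. Hence it is
rainbow-trivial if these strands have the same color. $\Box$

\medskip
For a group $G$, write $\gamma_1G=G$ and $\gamma_{k+1}G=[\gamma_kG,G]$.
We quote two results.
\begin{itemize}
\item[(H)] (Habiro \cite[Section 5.3]{H}) A pure braid $x\in\gamma_kP(D)$
is $C_k$-equivalent, as a tangle, to the trivial braid. Thus $L^x$ is
$C_k$-equivalent to $L$.
\item[(M)] (Magnus; see \cite[Chapter 5]{MKS}) An element of the free
group $F$ on $a_1,\dots,a_l$ lies in $\gamma_kF$ if its expansion under
$a_j\mapsto 1+X_j$, in noncommuting variables $X_j$, has no terms of
degrees $1,\dots,k-1$.
\end{itemize}
The next lemma is a routine consequence of (M); compare \cite{S2}.

\medskip
{\bf Lemma 2.2.} {\em If $x_S$ is trivial whenever $|S|\leq k$, then
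$x\in\gamma_kP(D)$.}

\medskip
{\bf Proof.} We use induction on the number $m$ of strands, the case
$m\leq 1$ being clear. Delete the last strand of $x$ and put a vertical
strand beside the others. The resulting braid $x'$ satisfies the
hypothesis, and lies in $\gamma_kP(D)$ by induction. So $w=x(x')^{-1}$
satisfies the hypothesis too. It belongs to the free group $F$ on
$a_1,\dots,a_{m-1}$, where in $a_j$ the last strand encircles the $j$th
\cite{B}. Deleting the $j$th strand sets $a_j=1$. Hence $w$ becomes
trivial when we keep at most $k-1$ generators and set the others equal to
$1$. Every nonconstant monomial in the expansion of $w$ therefore
involves at least $k$ variables, and $w\in\gamma_kF$ by (M). $\Box$

\medskip
We now put disks for trivial links into a standard position. In a
horizontal plane $\Pi$, fix oriented round circles
$O=O_1\cup\cdots\cup O_n$ that bound disjoint disks. A {\em wavy link} is
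the graph over $O$ of a smooth height function whose zeros are simple. It
is a trivial link. A large round disk $E\subset\Pi$, with positive side
up, is a disk for it.

\medskip
{\bf Lemma 2.3.} {\em Let $D$ be a disk for a trivial link $U$. Then an
ambient isotopy takes $U$ to a wavy link and $D$ into the interior of
$E$, positive side up. If $U^x$ is also trivial, where $x\in P(D)$, then
the isotopies for $(U,D)$ and $(U^x,D)$ can be chosen to give the same
wavy link and to send each puncture of $D$ to the same point.}

\medskip
{\bf Proof.} Move $U$ onto $O$, and shrink $D$ to a thin neighborhood of a
star $\Gamma$. From now on the punctures stay fixed and $U$ moves only
vertically. Tilt $U$ up or down at each puncture, according to its sign,
and make $D$ horizontal, positive side up, near the vertices of $\Gamma$.
Consider the diagram of $U\cup\Gamma$ in $\Pi$, which we may assume
generic. Along each edge, $D$ is a band with a whole number of full
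twists. Trade these for kinks, so that $D$ lies flat along the diagram.

Suppose that $\Gamma$ crosses itself in the diagram. Take an edge involved
in such a crossing, walk along it from its puncture $p$, and stop at the
first crossing with $\Gamma$. If the other strand passes over, pull out of
it a finger that runs just above the edge back to $p$, and slip the finger
off the end of the edge, over the arc of $U$ through $p$. If the other
strand passes under, do the same below. This isotopy keeps $D$ flat and
removes one crossing of $\Gamma$ with itself. The only crossings it creates
are between $\Gamma$ and $U$. After finitely many such steps $D$ projects
injectively, and a vertical isotopy pushes it into $\Pi$.

Now $U$ is the graph of a function on $O$ that satisfies finitely many
conditions: it has a given sign at each crossing of $O$ with $\Gamma$, and
a zero with slope of given sign at each puncture. By linear
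interpolation, any other function satisfying these conditions gives an
isotopic pair $(U,D)$, once $D$ is thin enough. Choosing one with simple
zeros proves the first assertion.

The punctures lie in the same cyclic orders on $U^x$ as on $U$. So for the
second assertion we may begin by moving both links onto $O$ with
corresponding punctures at the same points. The signs of the punctures
agree, and in general position the two resulting planar stars cross $O$
at different points. Hence one function satisfies both sets of
conditions. $\Box$

\medskip
The following consequence takes the place of the last step of the proof
in \cite{MY}. For knots, compare \cite[Section 1]{S1}.

\medskip
{\bf Lemma 2.4.} {\em If $U$ and $U^x$ are both trivial and
$y\in\gamma_kP(D)$, then $U^y$ and $U^{xy}$ are $C_{k+1}$-equivalent.}

\medskip
{\bf Proof.} Lemma 2.3 gives a wavy link $W$ and orientation preserving
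embeddings $f,g:D\to E$ with $U^y=W^{f(y)}$ and $U^{xy}=W^{g(y)}$. The
embeddings agree on the punctures of $D$, and their images contain no
other punctures of $E$. So $gf^{-1}$ extends over the complementary
annulus to a homeomorphism of $E$ that fixes the boundary and every
puncture. This element of $P(E)$ conjugates $f(y)$ to $g(y)$. Thus
$f(y)^{-1}g(y)\in\gamma_{k+1}P(E)$, and (H) applies. $\Box$

\section{Proofs of Proposition 1.1 and Theorem 1.2}

We say that $x$ {\em trivializes} $L$ if $L^x$ is a trivial link.

\medskip
{\bf Lemma 3.1.} {\em Suppose that $x\in P(D)$ trivializes a Brunnian link
$L$. Then, after an enlargement of $D$, some color-Brunnian braid
trivializes $L$. It can be chosen rainbow-trivial if $x$ is
rainbow-trivial.}

\medskip
{\bf Proof.} Fix a color $i$. By Lemma 2.3 we may assume that $L^x$ is a
wavy link $W$, and enlarge $D$ to $E$. Choose a disk $E_i\subset E$ that
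contains $O-O_i$ in its interior and misses the disk bounded by $O_i$.
Its punctures are exactly those whose color is not $i$. So there is a
braid $z\in P(E_i)\subset P(E)$ that agrees with $x$ once the strands of
color $i$ are deleted. Put
\[
y=xz^{-1}.
\]
Then $y$ becomes trivial when the strands of color $i$ are deleted.
Removing the $i$th component of $L^y$ therefore leaves $L-K_i$, which is
trivial. On the other hand $L^y=W^{z^{-1}}$, and $z$ is supported in
$E_i$. So the $i$th component is an unknot, split from the rest by a
vertical cylinder around $O_i$. Hence $y$ trivializes $L$.

If a subbraid $x_S$ is trivial, then so is $z_S$, and hence so is $y_S$.
Thus $y$ is rainbow-trivial if $x$ is, and any color whose deletion makes
$x$ trivial also makes $y$ trivial. Replacing $x$ by $y$ for
$i=1,\dots,n$ in turn gives the required braid. $\Box$

\medskip
{\bf Proof of Proposition 1.1.} Inserting a color-Brunnian braid changes
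no proper sublink, which gives the `if' part. Conversely, crossing
changes make any link trivial. So by Lemmas 2.1 and 3.1, a Brunnian link
$L$ is trivialized by a color-Brunnian braid $b$, and
$L=(L^b)^{b^{-1}}$. $\Box$

\medskip
{\bf Proof of Theorem 1.2.} For $n=1$ both relations are generated by
crossing changes, so let $n\geq 2$.

Let $L$ and $L'$ be link-homotopic Brunnian links. We enlarge the disk
whenever a lemma requires it. By Lemmas 2.1 and 3.1, we have $L'=L^r$
with $r$ rainbow-trivial, and some color-Brunnian braid $b$ trivializes
$L$. The link $L^{rb}$ has the same proper sublinks as $L'$, so it is
Brunnian. It is trivialized by the rainbow-trivial braid $b^{-1}r^{-1}b$.
By Lemma 3.1, it is also trivialized by a braid $c$ that is both
color-Brunnian and rainbow-trivial.

A set of at most $n-1$ punctures misses a color. A set of $n$ punctures
either misses a color or repeats none. So Lemma 2.2 gives
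\[
b\in\gamma_{n-1}P(D),\qquad c\in\gamma_nP(D).
\]
Now insert $b^{-1}$ into the two trivial links $L^b$ and $L^{rbc}$. By
Lemma 2.4, the results $L$ and $L^{rbcb^{-1}}=(L')^{bcb^{-1}}$ are
$C_n$-equivalent. Since $bcb^{-1}\in\gamma_nP(D)$, the latter is
$C_n$-equivalent to $L'$ by (H).

The converse holds for all $n$-component links, for the reason given in
\cite{MY}. Two of the $n+1$ strands of a $C_n$-move in a ball $B$, say
$s$ and $t$, belong to the same component. Deleting $s$ makes the two
tangles isotopic, so we may write them as $R\cup t\cup s_1$ and
$R\cup t\cup s_2$. Deleting $t$ also makes them isotopic, so some
homeomorphism $h$ of $B$, fixing $\partial B$ pointwise, has $h(R)=R$ and
$h(s_1)=s_2$. As the tangles are trivial, $s_1$ is homotopic in $B-R$,
relative to its ends, to a path in $\partial B$. Applying $h$ shows that
$s_2$ is homotopic to the same path. Hence $s_1$ can be deformed into
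$s_2$ while crossing only itself and $t$. This is a link-homotopy. $\Box$

\section{$C_{k+1}$-move and $(n,k)$-Brunnian links}

An $n$-component link is {\em $(n,k)$-Brunnian}, where $1\leq k<n$, if all
its $k$-component sublinks are trivial. Meilhan, Seida and Yasuhara state
a classification of these links up to $C_{k+1}$-equivalence by Milnor
invariants \cite[Appendix A]{MSY}. The argument above gives a direct
proof of the following consequence of their statement.

\medskip
{\bf Proposition 4.1.} {\em Link-homotopic $(n,k)$-Brunnian links are
$C_{k+1}$-equivalent.}

\medskip
{\bf Proof.} In Section 3, let `color-Brunnian' mean that every subbraid
with at most $k$ colors is trivial. In Lemma 3.1, run through the sets
$J$ of $k$ colors. In place of $E_i$ use a disk that contains the circles
$O_j$ with $j\in J$ and misses the disks bounded by the other circles.
Then $L^y$ is the split union of $\bigcup_{j\in J}K_j$ and a trivial
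link, so it is trivial. A set of $k+1$ punctures either has at most $k$
colors or repeats none. Hence $b\in\gamma_kP(D)$ and
$c\in\gamma_{k+1}P(D)$, and Lemma 2.4 and (H) finish the proof as
before. $\Box$

{\footnotesize
\begin{thebibliography}{99}

\bibitem{B} J. S. Birman, {\em Braids, Links, and Mapping Class Groups},
Ann. of Math. Studies 82, Princeton Univ. Press, 1974.

\bibitem{H} K. Habiro, Claspers and finite type invariants of links,
{\em Geom. Topol.} {\bf 4} (2000), 1--83.

\bibitem{Hb} K. Habiro, Brunnian links, claspers and Goussarov--Vassiliev
finite type invariants, {\em Math. Proc. Cambridge Philos. Soc.}
{\bf 142} (2007), 459--468.

\bibitem{HM} K. Habiro and J.-B. Meilhan, Finite type invariants and
Milnor invariants for Brunnian links, {\em Internat. J. Math.} {\bf 19}
(2008), 747--766.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, {\em Combinatorial
Group Theory}, 2nd ed., Dover, 1976.

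\bibitem{MSY} J.-B. Meilhan, E. Seida and A. Yasuhara, Local moves for
links with common sublinks, arXiv:1202.2742.

\bibitem{Mil} J. Milnor, Link groups, {\em Ann. of Math.} {\bf 59}
(1954), 177--195.

\bibitem{MY} H. A. Miyazawa and A. Yasuhara, Classification of
$n$-component Brunnian links up to $C_n$-move, {\em Topology Appl.}
{\bf 153} (2006), 1643--1650; arXiv:math/0412490.

\bibitem{MS} J. Mostovoy and T. Stanford, On a map from pure braids to
knots, arXiv:math/9907088.

\bibitem{S1} T. Stanford, Vassiliev invariants and knots modulo pure braid
subgroups, arXiv:math/9805092.

\bibitem{S2} T. Stanford, Brunnian braids and some of their
generalizations, arXiv:math/9907072.

\bibitem{TY} K. Taniyama and A. Yasuhara, Band description of knots and
Vassiliev invariants, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 133}
(2002), 325--343.

\end{thebibliography}
}

\end{document}
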